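\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{step}{Step}[section]
\newtheorem{parti}{Part}[section]
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{Uniqueness for the Muskat problem with viscosity jump\\ beyond the Rayleigh--Taylor condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Muskat problem with arbitrary viscosities and densities, without surface tension. We prove that a smooth solution is determined by its interface at one time, provided that its Rayleigh--Taylor function has no zero of infinite order. No sign is imposed on this function, so overturned interfaces and bubbles are allowed. In every dimension, we also obtain uniqueness as long as the unstable region advances.
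\end{abstract}

\section{Introduction and main results}

The Muskat problem describes two immiscible fluids in a porous medium. Let $X$ be $\R^d$ or $\T^{d-1}\times\R$, where $d\ge2$ and $\T=\R/2\pi\mathbb{Z}$. A compact connected embedded hypersurface $\Gamma_t$ separates $X$ into two domains $\Omega_t^\pm$. Denote by $n$ its unit normal pointing into $\Omega_t^+$ and by $V$ its normal velocity. The equations are
\begin{equation}\label{muskat}
\left\{
\begin{array}{ll}
\mu_\pm u^\pm=-\nabla p^\pm-\rho_\pm e_d,\quad \operatorname{div}u^\pm=0 & \text{in }\Omega_t^\pm,\\
p^+=p^-,\quad u^+\cdot n=u^-\cdot n=V & \text{on }\Gamma_t,\\
u^\pm\to0 & \text{at infinity},
\end{array}
\right.
\end{equation}
with viscosities $\mu_\pm>0$ and densities $\rho_\pm\in\R$. A uniform vertical flow at infinity can be absorbed in $\rho_\pm$ by a change of frame. A solution is called \emph{smooth} if $\Gamma_t$ is a $C^\infty$ family and $p^\pm$ are $C^\infty$ in space and time up to the interface. The Rayleigh--Taylor function and the mean velocity of the interface are
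\[
\sigma=\frac{(\mu_--\mu_+)V+(\rho_--\rho_+)\,n\cdot e_d}{\mu_++\mu_-},
\qquad
\mathbf{v}=\frac{\mu_+u^++\mu_-u^-}{\mu_++\mu_-}.
\]
Let $D_t$ be the derivative along $\mathbf v$. Up to terms of order zero, a small normal displacement $f$ of the interface solves $D_tf+\sigma|D|f=0$.

When $\sigma>0$ the problem is parabolic and locally well posed (see \cite{Am}, \cite{CG}, \cite{CCG}). When $\sigma<0$ it is ill posed in Sobolev spaces (see \cite{SCH}, \cite{CG}). The case where $\sigma$ changes sign arises naturally, for instance for a bubble rising through a fluid of the same viscosity. Moreover, for equal viscosities, a stable graph can turn over \cite{CCFGL}, and can then lose its smoothness \cite{CCFG} or become stable again \cite{CGZ}. These solutions are constructed in spaces of analytic functions, and the known uniqueness statements concern such spaces. This leaves the question whether a second smooth solution can branch off after the turnover. As a first step towards this question, Shi proved for equal viscosities that sufficiently smooth solutions are analytic away from the turnover points \cite{S1}, and described their analyticity near generic turnover points \cite{S2}.

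Here we prove uniqueness for any viscosity jump and for turnovers of any finite order. Let $Z(\sigma)$ be the set of points of the space-time interface at which $\sigma$ vanishes with all its derivatives, in space and in time. Two solutions \emph{agree} at time $t$ if they have the same domains $\Omega^\pm_t$.

\begin{thm}\label{thm1}
Let $d=2$, $\mu_\pm>0$ and $\rho_\pm\in\R$. Consider two smooth solutions of \eqref{muskat} on $[0,T_*]$, with Rayleigh--Taylor functions $\sigma_1,\sigma_2$. Suppose that
\begin{itemize}
\item[(a)] $Z(\sigma_1)$ is empty, or
\item[(b)] $Z(\sigma_1)$ and $Z(\sigma_2)$ have zero one-dimensional Hausdorff measure.
\end{itemize}
If the solutions agree at one time, then they agree on $[0,T_*]$.
\end{thm}

In case (a), only smoothness is required of the second solution. Condition (a) holds if the first interface is real analytic at each time, apart from the motionless case $\rho_+=\rho_-$. Indeed $\sigma_1$ is then analytic on each curve. If it vanished on a whole curve, the pressure would be harmonic on $X$ with bounded gradient, which gives $V=0$ and then the absurd identity $n\cdot e_2\equiv0$. Thus analytic solutions are unique among all smooth solutions. We do not know whether the restriction on zeros of infinite order can be dropped. For the local model $\partial_t+a(t,x)\partial_x$ with complex $a$, such zeros can destroy uniqueness, by an example of Cohen (see \cite[Section 13.6]{H}).

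In higher dimension our result is less complete, since it requires a sign at the zeros of $\sigma$.

\begin{thm}\label{thm2}
Let $d\ge2$, $\mu_\pm>0$ and $\rho_\pm\in\R$. Consider two smooth solutions of \eqref{muskat} on $[0,T_*]$. Suppose that the first one satisfies $D_t\sigma_1<0$ wherever $\sigma_1=0$. If the solutions agree at one time, then they agree on $[0,T_*]$.
\end{thm}

This condition says that the unstable region advances relative to $\mathbf v$, as it does at the onset of a nondegenerate turnover. It gives a favourable sign to the commutator in the logarithmic convexity method. The sign is the opposite one already for a translating circular bubble with $\mu_+=\mu_-$, so Theorem \ref{thm1} needs a different argument.

That argument follows pairs of points, one in each fluid, which move by a holomorphic Hamiltonian flow. Pairs leave the interface where $\sigma>0$ and come back to it where $\sigma<0$. This is a characteristic form of the Schwarz function description of Hele-Shaw flows (see \cite{Ho} for two phases). Uniqueness for local first order equations with complex characteristics was studied in \cite{ST}, \cite{BGT}, \cite{Me}, and our Lemma \ref{return} is an analogue of the constancy on fibres of Baouendi and Treves \cite{BTr}. The difficulty here is that the flow is holomorphic on one side of the interface only, and depends nonlocally on the solution.

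Section 2 introduces the flow of pairs, and Section 3 shows that they return exactly to the interface. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5. Two auxiliary estimates are placed in the Appendix.

\section{The strategy of complex characteristics}

We fix one smooth solution and work on a short interval $[0,T]$. Constants may depend on the solution, but never on $T$. The construction has three steps.

\begin{step}
A holomorphic vector field.
\end{step}

In any dimension, set
\[
P^\pm=-\frac{2p^\pm+(\rho_++\rho_-)x_d}{\mu_++\mu_-}.
\]
These functions are harmonic in $\Omega_t^\pm$, and \eqref{muskat} gives
\begin{equation}\label{P}
P^+=P^-,\qquad \partial_nP^\pm=V\mp\sigma,\qquad \tfrac12(\nabla P^++\nabla P^-)=\mathbf v\qquad\text{on }\Gamma_t .
\end{equation}

From now until the end of Section 4, $d=2$. We identify $X$ with $\C$ or $\C/2\pi\mathbb Z$, and vectors with complex numbers. Parametrize $\Gamma_t$ by $\gamma(t,\alpha)$, $\alpha\in\T$, with $n=i\gamma_\alpha/|\gamma_\alpha|$. Let $U^\pm$ be smooth extensions of $\nabla P^\pm$ to $[0,T_*]\times X$, bounded with all their space derivatives. Define on $X\times X$
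\[
\cV(t,z,\zeta)=\big(U^-(t,\overline\zeta),\ \overline{U^+(t,z)}\big),\qquad
\cU_t=\{(z,\zeta):z\in\Omega_t^+,\ \overline\zeta\in\Omega_t^-\}.
\]
The gradient of a harmonic function is antiholomorphic. Hence, on $\overline{\cU_t}$, the differential $D\cV$ is complex linear with zero trace. For the form $\omega((a,b),(a',b'))=ab'-ba'$ on $\C^2$ this gives
\begin{equation}\label{sympl}
\omega(D\cV\,v,v')+\omega(v,D\cV\,v')=0\qquad\text{on }\overline{\cU_t}.
\end{equation}

Put $c=(\partial_t\gamma-U^-(\gamma))/\gamma_\alpha$. By \eqref{P}, the vectors $\partial_t\gamma-U^\pm(\gamma)$ have the same tangential component, and their normal components are $\pm\sigma$. Therefore $\Lambda=(\gamma,\overline\gamma)$ satisfies
\begin{equation}\label{real}
\partial_t\Lambda=\cV(\Lambda)+c\,\partial_\alpha\Lambda,\qquad \operatorname{Im}c=-\sigma/|\gamma_\alpha| .
\end{equation}

\begin{step}
Complex values of the parameter.
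\end{step}

Write $w=\alpha+ir$, $\partial=\partial_w$ and $\db=\partial_{\overline w}$. The symbol $O(r^\infty)$ denotes a smooth function vanishing to infinite order on $r=0$. Fix an even cutoff $\chi\in C_0^\infty((-2,2);[0,1])$ equal to $1$ near $[-1,1]$. Following Mather \cite{Ma}, we extend smooth functions on $\T$ by
\[
\varphi(w)=\sum_{k\in\mathbb Z}\widehat\varphi_k\,e^{ikw}\chi(kr).
\]
This extension is linear, is bounded from $C^{k+2}$ to $C^k$, and satisfies $\db\varphi=O(r^\infty)$. We apply it to $c$ and to both components of $\Lambda$. For a curve winding around the cylinder, the linear part $\pm\alpha$ is extended by $\pm w$.

The antilinear part of $D\cV$ vanishes to infinite order on $\overline{\cU_t}$, so $\db[\cV(\Lambda)]=O(r^\infty)$. A function which is zero on $r=0$ and whose $\db$ is $O(r^\infty)$ is itself $O(r^\infty)$. Thus \eqref{real} yields
\begin{equation}\label{ext}
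\partial_t\Lambda=\cV(\Lambda)+c\,\partial\Lambda+O(r^\infty).
\end{equation}
The first component of $\Lambda$ and the conjugate of the second are $\gamma\pm ir\gamma_\alpha+O(r^2)$. So there are $\kappa,r_0>0$ such that $\gamma(0,\cdot)$ embeds the strip $|r|\le r_0$ and
\begin{equation}\label{depth}
\operatorname{dist}\big(\Lambda(t,w),X^2\setminus\cU_t\big)\ge\kappa r\qquad\text{for }0\le r\le r_0 .
\end{equation}

\begin{step}
Lagrangian coordinates.
\end{step}

Let $\Phi_t$ be the flow of $\cV$ from time $0$. For $\xi=x+iy$ with $x\in\T$, put $\Xi_t(\xi,W)=\Phi_t(\gamma(0,\xi),W)$. For $T$ small and $|y|\le r_0/4$, the implicit function theorem gives smooth functions $w(t,\xi)$ and $W(t,\xi)$ with
\begin{equation}\label{lag}
\Xi_t(\xi,W(t,\xi))=\Lambda(t,w(t,\xi)),\qquad w(0,\xi)=\xi .
\end{equation}
We write $r=r(t,\xi)=\operatorname{Im}w(t,\xi)$. Differentiating in $t$ and using \eqref{ext}, we get
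\[
D_W\Xi_t\,(\partial_tW)=D\Lambda\,(\partial_tw+c)+O(r^\infty).
\]
The ranges of $D_W\Xi_t$ and $D\Lambda$ are transverse, so
\begin{equation}\label{flat}
\partial_tW=O(r^\infty),\qquad \partial_tw=-c(t,w)+O(r^\infty).
\end{equation}

Since $\partial_yr=1+O(T)$, the set $r=0$ is a smooth graph $y=h(t,x)$, and $r$ is comparable to $y-h$. We have $h(0,x)=0$ and $|h|\le CT$. The map $x\mapsto\alpha(t,x):=w(t,x+ih(t,x))$ is a diffeomorphism of $\T$. By \eqref{real} and \eqref{flat},
\begin{equation}\label{ht}
\partial_th(t,x)=-\frac{\sigma(t,\alpha(t,x))}{|\gamma_\alpha|\,\partial_yr}.
\end{equation}
Finally, let $J_t(\xi,W)=(D\Xi_t)^{-1}\,i\,D\Xi_t$ be the complex structure of $X^2$ read in these coordinates. It has bounded derivatives, and $J_t=i+O(T)$ when $|y|\le CT$.

\section{The return property}

In this section $Z(\sigma)$ has zero length. An interval $[s,t]$ is an \emph{excursion} at $\xi=x+iy$ if
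\[
h(s,x)=h(t,x)=y\quad\text{and}\quad h(\cdot,x)\le y\ \text{ on }[s,t].
\]
We say that it \emph{closes} if $W(s,\cdot)$ and $W(t,\cdot)$ have the same Taylor series at $\xi$. In particular, the trajectory of $\cV$ which leaves the interface at time $s$ is then back on it at time $t$. We show in three parts that, for a dense set of $x$, all excursions close.

\begin{parti}
Good intervals.
\end{parti}

Call an open interval $I\subset\T$ \emph{good} if there are smooth functions $0=t_0<t_1<\dots<t_k=T$ on $I$ with the following two properties. First, $\partial_th(t,x)\ne0$ for $t_j(x)<t<t_{j+1}(x)$. Second, the graphs $y=h(t_j(x),x)$ are pairwise equal or disjoint. We call them the critical graphs.

\begin{lemm}\label{good}
Every open interval contains a good interval.
\end{lemm}

\begin{proof}
Let $b=\partial_th$, extended smoothly in $t$. Let $B$ be the closed set of $x$ for which $b(\cdot,x)$ has a zero of infinite order in $[0,T]$. We claim that $B$ is null. By \eqref{ht}, the points where all derivatives of $b$ vanish project onto a null set. At any other zero of infinite order in $t$, take the least $j\ge1$ such that $\partial_x^j\partial_t^lb\ne0$ for some $l$. Then $g=\partial_x^{j-1}\partial_t^lb$ satisfies $g=\partial_tg=0$ and $\partial_xg\neq0$ at this point. So $x$ is a critical value of the projection of the curve $\{g=0,\ \partial_xg\ne0\}$. There are countably many such $g$, and Sard's theorem proves the claim.

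Outside $B$, the number of zeros of $b(\cdot,x)$ in $[0,T]$, counted with multiplicity, is finite and upper semicontinuous. It is therefore constant on a subinterval. There the number of distinct zeros is bounded and lower semicontinuous, hence constant on a smaller subinterval. Each zero then keeps its multiplicity $l$, and it is smooth in $x$ because it is a simple zero of $\partial_t^{l-1}b$. We add the functions $0$ and $T$ to these zeros. To finish, we use finitely many times that a continuous function is identically zero, or never zero, on a suitable subinterval.
\end{proof}

\begin{parti}
Trajectories stay in the region of holomorphy.
\end{parti}

\begin{lemm}\label{stack}
Let $x$ belong to a good interval, let $s,\tau\in[0,T]$ be in either order, and put $y=h(s,x)$, $\xi=x+iy$. Suppose that $h(\cdot,x)\le y$ between $s$ and $\tau$, and that all excursions over $x$ between these times close. Then, with $r=r(\tau,\xi)$ and $T$ small:
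\begin{itemize}
\item[(i)] $|\partial_y^kW(s,\xi)-\partial_y^kW(\tau,\xi)|\le C_{k,N}\,T\,r^N$ for all $k,N$;
\item[(ii)] $\Xi_\tau(\xi,W(s,\xi))$ is within $\kappa r/2$ of $\Lambda(\tau,w(\tau,\xi))$, and so belongs to $\overline{\cU_\tau}$;
\item[(iii)] the graph of $D_\xi W(s,\xi)$ is invariant under $J_\tau(\xi,W(s,\xi))$.
\end{itemize}
\end{lemm}

\begin{proof}
For $h(\tau,x)\le y'\le y$, let $s(y')$ be the time between $s$ and $\tau$, closest to $\tau$, at which $h(\cdot,x)=y'$. Put
\[
E_k(y')=(\partial_y^kW)(s(y'),x+iy')-(\partial_y^kW)(\tau,x+iy').
\]
The function $s(\cdot)$ is monotone and is smooth outside a finite set. Its jumps are excursions, so $E_k$ is continuous. Since $r=0$ at $(s(y'),x+iy')$, \eqref{flat} gives $E_k'=E_{k+1}$ outside the finite set. Moreover $E_k(h(\tau,x))=0$ and $|E_k|\le C_kT$ for all $k$. Taylor's formula gives $|E_k(y)|\le C_{k,N}Tr^N$. The times $s$ and $s(y)$ bound an excursion, and (i) follows.

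Assertion (ii) follows from (i) with $k=0$, $N=1$, from \eqref{lag} and from \eqref{depth}.

By (ii), applied at all intermediate times, the trajectory $t\mapsto\Xi_t(\xi,W(s,\xi))$ stays in $\overline{\cU_t}$ between $s$ and $\tau$. The linearized flow along it is therefore complex linear. By \eqref{lag}, $D\Xi_s$ maps the graph of $D_\xi W(s,\xi)$ onto the complex line $\C\,\partial_\alpha\Lambda$. Hence $D\Xi_\tau$ also maps this graph onto a complex line, which is (iii).
\end{proof}

Fix a good interval $I$ and two indices $j\ne l$. Let $D_{jl}$ be the set of $\xi$ such that $x\in I$, $y>-r_0/4$, and $y$ is less than the maximum of $h(\cdot,x)$ between $t_j(x)$ and $t_l(x)$. For $\xi\in D_{jl}$, let $s(\xi)$ be the time between $t_j(x)$ and $t_l(x)$, closest to $t_j(x)$, at which $h(\cdot,x)\ge y$. Define
\[
W_{jl}(\xi)=W(s(\xi),\xi).
\]
Below the graph $y=h(t_j(x),x)$ this equals $W(t_j(x),\xi)$, whatever $l$ is.

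Suppose that all excursions between $t_j$ and $t_l$ close. The critical graphs cut $D_{jl}$ into finitely many strips. On each strip, $s$ is smooth and extends continuously to the bounding graphs. The two limits of $s$ on a graph bound an excursion, so $W_{jl}$ is continuous. On the strips above $y=h(t_j(x),x)$, \eqref{flat} gives
\begin{equation}\label{jets}
D^kW_{jl}(\xi)=(D_\xi^kW)(s(\xi),\xi)\qquad\text{for all }k .
\end{equation}
Hence $W_{jl}$ is locally Lipschitz on $D_{jl}$. On these upper strips $|y|\le CT$ and $|DW_{jl}|\le C$, and by Lemma \ref{stack} the graph of $DW_{jl}$ is invariant under $J_{t_j(x)}(\xi,W_{jl}(\xi))$.

\begin{parti}
Unique continuation.
\end{parti}

We use the following consequence of the representation theorem of Bers and Nirenberg \cite{BN}. Let $e$ be locally Lipschitz on a plane domain, with $|\db e|\le\frac12|\partial e|+C|e|$ almost everywhere. If $e$ vanishes on a nonempty open set, then $e\equiv0$.

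\begin{lemm}\label{uc}
Let $D\subset\{x\in I,\ |y|<r_0/4\}$ be a domain and let $\tau:D\to[0,T]$. Let $A_1,A_2$ be locally Lipschitz on $D$ and equal on a nonempty open subset $D_0$. Suppose that, almost everywhere on $D\setminus D_0$ and for $j=1,2$, we have $|y|\le CT$, $|DA_j|\le C$, and the graph of $DA_j(\xi)$ is invariant under $J_{\tau(\xi)}(\xi,A_j(\xi))$. If $T$ is small, then $A_1=A_2$.
\end{lemm}

\begin{proof}
Write $J$ in blocks. The graph of a real linear map $L$ is invariant if and only if
\[
L(J_{11}+J_{12}L)=J_{21}+J_{22}L .
\]
Subtract these relations for $DA_1$ and $DA_2$, and put $e=A_2-A_1$. Since $J=i+O(T)$ and $J$ is Lipschitz in $W$, we obtain $|De\circ i-i\circ De|\le CT|De|+C|e|$. For $T$ small this gives $|\db e|\le\frac12|\partial e|+C|e|$, where the derivatives are taken in $\xi$. The same inequality holds trivially on $D_0$.
\end{proof}

\begin{lemm}\label{return}
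All excursions over a good interval close.
\end{lemm}

\begin{proof}
There is no nontrivial excursion between two consecutive times $t_j$ and $t_{j+1}$, since $h$ is strictly monotone there. Assume that $j\ge1$ and that all excursions in $[0,t_j(x)]$ close, for all $x\in I$. By Lemma \ref{uc} with $\tau=t_j(x)$, we have $W_{j0}=W_{j,j+1}$ on $D_{j0}\cap D_{j,j+1}$.

Let $[s,t]$ be a nontrivial excursion at $\xi=x+iy$ with $t_j<t\le t_{j+1}$. Then $h$ increases on $[t_j,t_{j+1}]$, $y>h(t_j,x)$ and $s<t_j$. For $y'$ slightly less than $y$, the point $x+iy'$ lies in both domains and on no critical graph. Apply \eqref{jets} there and let $y'\uparrow y$. We find that $W(t,\cdot)$ and $W(s',\cdot)$ have the same Taylor series at $\xi$, where $s'$ is the last time before $t_j$ with $h(s',x)=y$. The excursion $[s,s']$ closes by the induction hypothesis. Hence $[s,t]$ closes.
\end{proof}

\section{Proof of Theorem 1.1}

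The set of times at which the solutions agree is closed. The change $(t,u,p,\rho_\pm)\mapsto(-t,-u,-p,-\rho_\pm)$ preserves \eqref{muskat}. So it is enough to show that solutions which agree at $t=0$ agree on some $[0,T]$. We write $\gamma_2=\gamma_1+fn_1$ with $f$ real, smooth and zero at $t=0$, and we set $\delta_t=\|f(t,\cdot)\|_\infty$. The indices $1,2$ refer to the two solutions. There are four steps.

\begin{step}
Rough comparison.
\end{step}

By Lemma A in the Appendix,
\begin{equation}\label{interior}
|D^k(\nabla P_2^\pm-\nabla P_1^\pm)(z)|\le C_k\,\delta_t\,\ell^{-3-k}
\end{equation}
whenever $z\in\Omega^\pm_{1,t}$ and $\ell:=\min(1,\operatorname{dist}(z,\Gamma_{1,t}))\ge2\delta_t$.

Fix the extensions $U_1^\pm$. The function $\nabla P_2^\pm-U_1^\pm$ is bounded in every $C^k(\overline{\Omega_{2,t}^\pm})$. For small $a>0$, it is $O(\delta_t^{1-3a})$ at distance at least $\delta_t^a$ from $\Gamma_{2,t}$. Lagrange extrapolation along the normals, from $N$ points with spacing $\delta_t^a$, shows that it is $O(\delta_t^{1-3a}+\delta_t^{Na})$ everywhere. By interpolation, it is $O(\delta_t^\theta)$ in every $C^k$, for every $\theta<1$.

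We choose $U_2^\pm$ by adding to $U_1^\pm$ the Seeley extension of this function, taken in tubular coordinates around $\Gamma_{2,t}$. Then
\begin{equation}\label{rough}
\cV_2-\cV_1,\quad \Lambda_2-\Lambda_1,\quad \sigma_2-\sigma_1,\quad \partial_tf,\quad c_2-c_1\quad\text{are }O(\delta_t^\theta)
\end{equation}
in every spatial $C^k$ norm and for every $\theta<1$. Here we used interpolation for $\Lambda_2-\Lambda_1$, the relations \eqref{P} for $\sigma_j$ and $V_j$, and $\partial_t\gamma_j\cdot n_j=V_j$ for $\partial_tf$.

In particular $\delta_t\le C_\theta\int_0^t\delta_s^\theta\,ds$, so $\delta_t=O(t^N)$ for every $N$. Hence $\sigma_2-\sigma_1$ vanishes to infinite order on $t=0$. In case (a), the closed set $Z(\sigma_2)$ therefore does not meet $\{0\le t\le T\}$ when $T$ is small. In both cases, Section 3 applies to both solutions.

\begin{step}
The equation for the difference.
\end{step}

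Write $c=c_1$ and introduce
\[
M=\omega(\partial\Lambda_1,\Lambda_2-\Lambda_1),\qquad
K=\omega\big(\partial\Lambda_1,(\cV_2-\cV_1)(\Lambda_1)\big).
\]
On $r=0$ we have $M=-2i|\partial_\alpha\gamma_1|f$. Split this trace as $g_++g_-$, where $g_\pm$ consists of the Fourier modes with $\pm k>0$ and of half the mean. Extend $g_\pm$ holomorphically to $\pm r\ge0$. The trace is purely imaginary, so $g_+$ and $g_-$ have the same supremum. Set
\[
\delta=\max_{0\le t\le T}\|g_-(t,\cdot)\|_\infty,\qquad \eta=\delta^{9/10},\qquad \varepsilon=\delta^{1/2}.
\]
Then $\delta_t\le C\delta$, and $\delta\to0$ as $T\to0$. We suppose that $\delta>0$ and seek a contradiction for small $T$.

From \eqref{ext} and \eqref{rough}, with $\Lambda'=\Lambda_2-\Lambda_1$,
\begin{align*}
\partial_t\partial\Lambda_1&=D\cV_1(\Lambda_1)\,\partial\Lambda_1+\partial(c\,\partial\Lambda_1)+O(r^\infty),\\
\partial_t\Lambda'&=D\cV_1(\Lambda_1)\Lambda'+(\cV_2-\cV_1)(\Lambda_1)+c\,\partial\Lambda'+(c_2-c)\,\partial\Lambda_1+O(\eta^2)+O(r^\infty).
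\end{align*}
The identity \eqref{sympl} holds at $\Lambda_1$ up to $O(r^\infty)$. Hence
\begin{equation}\label{Meq}
\partial_tM=\partial(cM)+K+O(\eta^2)+O(r^\infty).
\end{equation}
On $r=0$ the error is $O(\delta^{9/5})$ and is bounded in every $C^k$. It is therefore $O(\delta)$ in $C^1(\T)$, and its two Fourier projections are uniformly $O(\delta)$. The main term on $r=0$ is $Y^++Y^-$, where
\[
Y^+=\partial(cg_+)+K\quad(0\le r\le r_0),\qquad Y^-=\partial(cg_-)\quad(-r_0\le r\le0).
\]

We claim that $|\db Y^\pm|\le C\delta$. For $\partial(cg_\pm)$, this follows from $\db c=O(r^\infty)$ and the Cauchy estimate $|\partial g_\pm|\le\delta/|r|$. For $K$, take $C_1$ large. If $r\ge C_1\delta$, then $\cV_2-\cV_1$ is holomorphic near $\Lambda_1$ by \eqref{depth}, so \eqref{interior} gives $|\db K|\le C_Nr^N\delta r^{-4}$. Since $\db K$ is uniformly Lipschitz, the bound $C\delta$ also holds for $0\le r\le C_1\delta$. This proves the claim.

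We also have $|Y^\pm|\le C\delta$ for $|r|\ge r_0/2$. Lemma B in the Appendix now gives
\begin{equation}\label{geq}
\begin{array}{ll}
\partial_tg_+=c\,\partial g_++K+O(\delta) & \text{for }0\le r\le r_0/2,\\
\partial_tg_-=c\,\partial g_-+O(\delta) & \text{for }-r_0/2\le r\le0 .
\end{array}
\end{equation}

\begin{step}
Comparison of trajectories.
\end{step}

Let $I$ be good for both solutions. Fix $x\in I$ and $\tau\in[0,T]$, and set
\[
y=h_1(\tau,x)-\varepsilon,\qquad \xi=x+iy,\qquad w(t)=w_1(t,\xi),\qquad r(t)=\operatorname{Im}w(t).
\]
By \eqref{rough}, the two flows differ by $O(\eta)$. Then \eqref{lag} gives
\begin{equation}\label{close}
|w_2-w_1|+|W_2-W_1|+|h_2-h_1|\le C\eta .
\end{equation}
Since $\eta\ll\varepsilon$, we have $y<\max_th_j(t,x)$ for $j=1,2$.

Consider a component of $\{t:r(t)>\varepsilon\}$. For each $j$, it lies in a component of $\{t:h_j(t,x)<y\}$, and the latter has an endpoint $s_j$ with $h_j(s_j,x)=y$. Keeping $s_1,s_2$ fixed, define
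\[
q_j(t)=\Xi_{j,t}(\xi,W_j(s_j,\xi)),\qquad v(t)=\partial_y\big[\Xi_{1,t}(\xi,W_1(s_1,\xi))\big].
\]
These functions solve $\dot q_j=\cV_j(q_j)$ and $\dot v=D\cV_1(q_1)v$ exactly. By Lemmas \ref{return} and \ref{stack}, $q_1\in\cU_{1,t}$ and
\begin{equation}\label{contact}
q_j=\Lambda_j(t,w_j)+O(r^4),\qquad v=(\partial_yw_1)\,\partial\Lambda_1(t,w_1)+O(r^4).
\end{equation}

We claim that $|q_2-q_1|\le C\eta$ on the component. If it does not contain $t=0$, then $r=\varepsilon$ at its left endpoint. Lemma \ref{stack}(i) at that time and \eqref{close} give
\[
|W_2(s_2,\xi)-W_1(s_1,\xi)|\le C(\eta+\varepsilon^4),
\]
and the claim follows.

If the component contains $t=0$, then $s_j$ is the first time at which $h_j(\cdot,x)=y$. For each solution, take the function $W_{0k}$ of Section 3, where $t_k=T$. The two functions coincide below the real axis, and the structure $J_0$ is the same for both solutions. By Lemma \ref{uc}, they coincide on their common domain, which contains $\xi$. Thus $W_1(s_1,\xi)=W_2(s_2,\xi)$. The claim follows again, and in this case
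\begin{equation}\label{initial}
q_1(0)=q_2(0).
\end{equation}

Now put $m=\omega(v,q_2-q_1)/\partial_yw_1$, and recall that $\partial_yw_1=i+O(T)$. We have
\[
\dot q_2-\dot q_1=D\cV_1(q_1)(q_2-q_1)+(\cV_2-\cV_1)(q_1)+O(\eta^2).
\]
Therefore \eqref{sympl} gives
\[
\frac{d}{dt}\,\omega(v,q_2-q_1)=\omega\big(v,(\cV_2-\cV_1)(q_1)\big)+O(\eta^2).
\]
By Lemma \ref{stack}(ii), \eqref{depth} and \eqref{interior}, the field $\cV_2-\cV_1$ and its differential are $O(\delta r^{-4})$ on the segment from $q_1$ to $\Lambda_1(t,w)$. Together with \eqref{contact}, this yields
\begin{equation}\label{meq}
\dot m=K(t,w(t))+O(\delta+|m|).
\end{equation}

Finally, suppose that $\varepsilon<r\le2\varepsilon$. Since $\varepsilon^4\le\eta^2$, \eqref{close} and \eqref{contact} give
\[
q_2-q_1=\Lambda'(t,w)+(w_2-w_1)\,\partial\Lambda_1(t,w)+O(\eta^2).
\]
The second term is annihilated by $\omega(\partial\Lambda_1,\cdot)$, so
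\begin{equation}\label{overlap}
m=M(t,w(t))+O(\eta^2)\qquad\text{when }\varepsilon<r\le2\varepsilon .
\end{equation}

\begin{step}
Conclusion.
\end{step}

Evaluate $M$, $K$ and $g_\pm$ at $(t,w(t))$, and define on $[0,T]$
\[
Q(t)=\left\{
\begin{array}{ll}
g_- & \text{if }r\le0,\\
\chi(r/\varepsilon)M+(1-\chi(r/\varepsilon))\,m-g_+ & \text{if }r\ge0 .
\end{array}\right.
\]
This function is continuous, and it is smooth away from the finitely many zeros of $r(t)$. We have $Q(0)=0$, by $f(0,\cdot)=0$ and \eqref{initial}.

By \eqref{flat}, \eqref{geq} and the Cauchy estimate,
\[
\frac{d}{dt}g_-=O(\delta)\quad(r<0),\qquad \frac{d}{dt}g_+=K+O(\delta)\quad(r>0).
\]
By \eqref{flat} and \eqref{Meq}, $\frac{d}{dt}M=K+O(\delta+|M|)$ for $0<r\le2\varepsilon$. By \eqref{overlap}, the derivative of the cutoff contributes $O(\eta^2/\varepsilon)=O(\delta)$ to $\dot Q$. In view of \eqref{meq}, the terms $K$ cancel in $\dot Q$. Moreover, wherever $M$ or $m$ occurs, its modulus is at most $|Q|+C\delta$. Thus
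\[
|\dot Q|\le C(\delta+|Q|),\qquad\text{and so}\qquad |Q|\le CT\delta .
\]

At time $\tau$ we have $r<0$ and $|w(\tau)-\alpha_1(\tau,x)|\le C\varepsilon$. Also $|\partial g_-|\le C\|M\|_{C^2(\T)}\le C\eta$. Consequently
\[
|g_-(\tau,\alpha_1(\tau,x))|\le CT\delta+C\varepsilon\eta .
\]
The constants do not depend on $I$, $x$ or $\tau$. By Lemma \ref{good}, the admissible $x$ are dense. Taking the supremum, we get
\[
\delta\le CT\delta+C\delta^{7/5},
\]
which is impossible for small $T$ if $\delta>0$. Hence $f=0$ on $[0,T]$, and Theorem \ref{thm1} is proved.

\section{Proof of Theorem 1.2}

It is enough to argue near a time at which the solutions agree. Parametrize the first interface by a fixed compact manifold, with $\partial_t\gamma=\mathbf v$, so that $D_t=\partial_t$. Write the second interface as $\gamma+fn$. Quantities without index belong to the first solution. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and norm of $L^2$ for a fixed smooth density.

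By Schauder theory and the implicit function theorem, the pressure, pulled back to the reference configuration, depends smoothly on $f\in C^{2,1/2}$. Let $\dot P^\pm$ be the first variations of $P^\pm$ in the direction $f$, and $\varphi^\pm$ their traces. Expand the kinematic condition for the second solution with the help of \eqref{P}. The term $-\mathbf v\cdot\nabla_\Gamma f$ appears on both sides and cancels, leaving
\[
\partial_tf=\tfrac12(\partial_n\dot P^++\partial_n\dot P^-)+O(|f|)+O(\|f\|_{C^3}^2).
\]
Since $f$ is bounded in every $C^k$, interpolation gives $\|f\|_{C^3}^2\le C\|f\|$.

We have $\partial_n\dot P^\pm=\mp\mathcal N_\pm\varphi^\pm$, where $\mathcal N_\pm$ are the Dirichlet-to-Neumann operators of the energy minimizing extensions. They are nonnegative, their kernels consist of the constants, and they equal $|D|=(-\Delta_{\Gamma_t})^{1/2}$ modulo pseudodifferential operators of order zero (see \cite[Chapter 7]{T}). The linearized transmission conditions give
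\[
\varphi^+-\varphi^-=2\sigma f,\qquad
\|\mu_+^{-1}\mathcal N_+\varphi^++\mu_-^{-1}\mathcal N_-\varphi^-\|_{H^{-1}}\le C\|f\| .
\]
By ellipticity, $\|\varphi^\pm\|\le C\|f\|$ after subtraction of a common constant. Let $\mathcal S(t)$ be the symmetric part of $-\sigma|D|$. We obtain
\[
\partial_tf=\mathcal Sf+F,\qquad \|F\|\le C\|f\| .
\]

The hypothesis and compactness provide $C_0$ such that $\partial_t\sigma-C_0\sigma^2<0$ everywhere. With $|k|_t$ the length of a covector $k$ on $\Gamma_t$, the principal symbol of $-\mathcal S'$ is
\[
(\partial_t\sigma-C_0\sigma^2)\,|k|_t+\big(C_0\sigma+\partial_t\ln|k|_t\big)\,\sigma|k|_t .
\]
The first term is negative and elliptic. The second is the symbol of $\mathcal S$ multiplied by a symbol of order zero. G\aa rding's inequality gives
\begin{equation}\label{comm}
\langle-\mathcal S'f,f\rangle\le C(\|\mathcal Sf\|+\|f\|)\|f\| .
\end{equation}

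We finish with the frequency function argument of \cite{AN}, in the form with a remainder given in \cite[Section 2.2]{Ph}. Our parametrization has removed the antisymmetric part, so the Carleman commutator reduces to $\mathcal S'$. On an interval where $f\ne0$, put $\mathbf N=\langle-\mathcal Sf,f\rangle/\|f\|^2$. Then $\frac{d}{dt}\ln\|f\|=-\mathbf N+O(1)$, and
\[
\|f\|^2\,\mathbf N'=\langle-\mathcal S'f,f\rangle-2\|(\mathcal S+\mathbf N)f\|^2-2\langle(\mathcal S+\mathbf N)f,F\rangle .
\]
From \eqref{comm} and $\|\mathcal Sf\|\le\|(\mathcal S+\mathbf N)f\|+|\mathbf N|\,\|f\|$, we get $\mathbf N'\le C(1+|\mathbf N|)$. Starting from any time in the interval, $\mathbf N$ is thus bounded above in the future and bounded below in the past. So $\ln\|f\|$ is bounded below up to both endpoints. Since $f$ vanishes at one time, it vanishes at all nearby times. This proves Theorem \ref{thm2}.

\section*{Appendix}

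\begin{lemA}
In the setting of Section 4, the estimate \eqref{interior} holds.
\end{lemA}

\begin{proof}
Fix $t$. Let $a_j$, $\varrho_j$ and $p_j$ be equal to $1/\mu_\pm$, $\rho_\pm$ and $p_j^\pm$ on $\Omega_{j,t}^\pm$. Then $\operatorname{div}(a_j(\nabla p_j+\varrho_je_2))=0$ on $X$. The difference $q=p_2-p_1$ has $\nabla q\in L^2(X)$, because the velocities decay like $|z|^{-2}$ in the plane and exponentially on the cylinder. It satisfies
\[
\operatorname{div}(a_1\nabla q)=\operatorname{div}G,\qquad G=(a_1-a_2)\nabla p_2+(a_1\varrho_1-a_2\varrho_2)e_2 .
\]
The field $G$ is bounded and supported between the two curves, so $\|G\|_{L^1}\le C\delta_t$.

The function $q$ is harmonic in the disc of centre $z$ and radius $\ell/2$. Let $\phi$ be a unit vector $\nu$ times a radial bump of mass one, supported in the concentric disc of radius $\ell/4$, with $\|\phi\|_{C^1}\le C\ell^{-3}$. Solve $\operatorname{div}(a_1\nabla\psi)=\operatorname{div}\phi$ with $\|\nabla\psi\|_{L^2}\le C\|\phi\|_{L^2}$. The local gradient estimate for transmission problems across a smooth curve (see \cite{LV}) gives
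\[
\|\nabla\psi\|_{L^\infty}\le C(\|\nabla\psi\|_{L^2}+\|\phi\|_{C^1})\le C\ell^{-3}.
\]
By the mean value property,
\[
|\nu\cdot\nabla q(z)|=\Big|\int\phi\cdot\nabla q\Big|=\Big|\int G\cdot\nabla\psi\Big|\le C\delta_t\,\ell^{-3}.
\]
For higher derivatives, replace $\phi$ by its derivatives. Since $P_2-P_1$ is a constant multiple of $q$, the lemma follows.
\end{proof}

\begin{lemB}
Let $Y$ be smooth on $\{0\le r\le r_0\}\subset\C/2\pi\mathbb Z$. Suppose that $|\db Y|\le\delta$, and that $|Y|\le\delta$ for $r\ge r_0/2$. Split the trace of $Y$ on $r=0$ as $Y_++Y_-$, as in Section 4. Then
\[
|Y-Y_+|\le C\delta\ \text{ for }0\le r\le r_0/2,\qquad |Y_-|\le C\delta\ \text{ for }r\le0 .
\]
The symmetric statement holds on the lower strip.
\end{lemB}

\begin{proof}
Put $\vartheta=\chi(2r/r_0)$. The function $\mathbf 1_{r>0}\,\db(\vartheta Y)$ is $O(\delta)$ and has compact support. Its convolution $R$ with $\frac1{2\pi}\cot(w/2)$ is continuous, is $O(\delta)$, and solves $\db R=\mathbf 1_{r>0}\,\db(\vartheta Y)$. So $\vartheta Y-R$ is bounded and holomorphic for $r>0$, and $R$ is bounded and holomorphic for $r<0$. Their traces add up to $Y$. Hence $Y_+=\vartheta Y-R+\lambda$ and $Y_-=R-\lambda$ for a constant $\lambda$. The equality $Y_+(i\infty)=Y_-(-i\infty)$ gives $|\lambda|\le C\delta$.
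\end{proof}

\end{document}
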